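# Heating law and asymptotic state of the stochastic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of the Havukainen–Stenholm oscillator, whose frequency jumps at a rate proportional to the overlap of its state with the ground state of the other potential. For all parameters, and for every initial wave function of finite energy that is not odd, the mean energy grows as $t^2$ with an explicit coefficient. Almost every individual history nevertheless returns repeatedly to the vicinity of its initial state. We find the limit of the rescaled Wigner function, which is rotationally symmetric but not thermal. For the wave packet simulated earlier, the off-diagonal moment used to measure coherence turns out to be unbounded in time.

## I. Introduction

An oscillator with a fluctuating frequency is a basic model of heating and dephasing [1,2]. In its telegraph version, the Hamiltonian alternates between

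$$H_j=\tfrac12p^2+\tfrac12\omega_j^2x^2,\qquad j=1,2, \tag{1}$$

in units with $\hbar=m=1$. Switching that is independent of the state is well understood. The energy grows exponentially, and both the moment equations and the Lyapunov exponent are known [3,4]. The general mechanism is the growth of products of independent random matrices [5]. Algebraic growth has been found for classical oscillators with an anharmonic potential [6].

Havukainen and Stenholm [7] let the switching rate depend on the quantum state. Their simulations of Gaussian packets showed slow heating, rapid loss of coherence, and a nearly thermal number distribution at $t=30$. To our knowledge, these simulations are the only previous results on the long-time behavior of their model. Its moment equations do not close and its successive transfer matrices are dependent, so the methods above do not apply.

Here we derive the heating law, Eq. (23), and the asymptotic state, Eq. (22). We assume neither a Gaussian state, nor a small frequency difference, nor slow switching.

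We use the perturbed test function method [8] and the ratio ergodic theorem [9]. The angular weights in our limit are analogous to those of Walsh's Brownian motion [10], and product formulas like Eq. (14) are familiar from self-similar Markov processes [11]. Our process is not self-similar, and we establish its limit directly.

## II. Physical background

A jump between two potentials changes the energy most when it occurs near a turning point. To suppress such jumps, Ref. [7] takes the rate from level $j$ to the other level $j'$ to be

$$\nu\,|\langle\Psi^0_{j'}|\Psi(t)\rangle|^2, \tag{2}$$

where $\Psi^0_{j'}$ is the ground state of $H_{j'}$. The jump leaves the wave function unchanged.

We assume $\nu>0$ and $r=|\ln(\omega_2/\omega_1)|>0$. The normalized initial state $\Psi_0$ has finite mean energy. We exclude odd states, which never jump because parity is conserved.

The mechanism behind our results is as follows. Repeated jumps stretch the state in phase space by a factor $R$. The energy is then of order $R^2$ and the rate (2) is of order $1/R$, which suggests $R\sim t$. However, the rule (2) also favors jumps that reduce $R$, and at large $R$ this bias exactly cancels the drift of $\ln R$. The oscillator therefore keeps returning to low energies, where the direction of stretching is chosen anew. The heating coefficient depends on the distribution of this direction.

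## III. Time evolution of the state

Let $U(t)$ be the propagator of one history, and let $a_j$ be the annihilation operator of $H_j$. Fix any linear combination $a$ of $x$ and $p$ with $[a,a^\dagger]=1$, and denote its number states by $|n\rangle$. For the occupied level, write

$$U^\dagger a_jU=\alpha a+\beta a^\dagger=Re^{i\chi}(a-za^\dagger),\qquad R=(1-|z|^2)^{-1/2}, \tag{3}$$

with $z=|z|e^{i\theta}$. We describe the history by $\xi=(j,z,\chi)$. Between jumps, $z$ is constant and $\dot\chi=-\omega_j$.

Primes on these variables denote values after a jump. We have $a_{j'}=Ca_j+S_ja_j^\dagger$, where $C=\cosh(r/2)$ and $S_j=-S_{j'}=\pm\sinh(r/2)$. Thus $\alpha'=C\alpha+S_j\beta^*$ and $\beta'=C\beta+S_j\alpha^*$. It follows that $e^{-r/2}\le R'/R\le e^{r/2}$, and

$$\frac{R'}R=J+O(R^{-2}),\qquad J=|C-S_je^{-i(\theta+2\chi)}|,\qquad z'-z=-\frac{S_j}{\alpha\alpha'}=O(R^{-2}). \tag{4}$$

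The pair $(\alpha,\beta)$ defines a matrix in $SU(1,1)$. The free motion and the involution $\xi\mapsto\xi'$ act by matrix multiplication. Both therefore preserve the Haar measure $d\xi=R\,dR\,d\theta\,d\chi$, summed over the levels.

**The jump rate.** The normalized vector annihilated by $a-za^\dagger$ is $R^{-1/2}e^{za^{\dagger2}/2}|0\rangle$. Hence

$$F(\xi)\equiv|\langle\Psi_j^0|\Psi(t)\rangle|^2=\frac{c(z)}R,\qquad c(z)=\Big|\sum_{n\ge0}\frac{\sqrt{(2n)!}}{2^nn!}\langle\Psi_0|2n\rangle z^n\Big|^2, \tag{5}$$

and the rate (2) is $\nu F(\xi')$.

The numerical coefficient in this series is $O(n^{-1/4})$, and $|z_1^n-z_2^n|\le2(n|z_1-z_2|)^{1/8}$. Finite energy and the Schwarz inequality give $\sum_{n\ge1}n^{-1/8}|\langle\Psi_0|2n\rangle|<\infty$. So $c$ is Hölder continuous with exponent $1/8$ on the closed unit disk. As $\Psi_0$ is not odd, the series is a nonzero analytic function. Its interior zeros are isolated, and it does not vanish identically on the circle.

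Let $w_\theta$ be the probability density in $\Psi_0$ of the quadrature

$$X_\theta=\frac{e^{-i\theta/2}a-e^{i\theta/2}a^\dagger}{i\sqrt2}.$$

The values of the Hermite functions at the origin show that

$$c(\theta)\equiv c(e^{i\theta})=\sqrt\pi\,w_\theta(0). \tag{6}$$

**Averages over histories.** We write $\mathbb E$ for the average over histories, and $\langle\cdot\rangle$ for the combined quantum and history average. The generator of $\xi_t$ is

$$Lv=-\omega_j\partial_\chi v+\nu F(\xi')[v(\xi')-v(\xi)]. \tag{7}$$

The jump rate is at most $\nu$, and each jump changes $R$ by a bounded factor. Therefore $d\,\mathbb Ev/dt=\mathbb ELv$ whenever $v$ and $\partial_\chi v$ are continuous in $\chi$ and bounded by a power of $R$. Since $LR^n=O(R^{n-1})$, induction gives

$$\mathbb ER_t^n=O\big((1+t)^n\big). \tag{8}$$

There is a stationary measure of infinite mass,

$$d\mu=F\,d\xi=c(z)\,dR\,d\theta\,d\chi. \tag{9}$$

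Indeed, the process is free motion interrupted at Poisson times of rate $\nu$ by attempts to jump, each accepted with probability $F(\xi')$. Free motion preserves $\mu$. So does an attempt, because $F(\xi)F(\xi')\,d\xi$ is symmetric under $\xi\leftrightarrow\xi'$.

**Averages over the phase.** A bar denotes the average over $\chi$. Suppose that $\overline{|f|}=O(R^b)$, and put $\tilde f=\omega_j^{-1}\int_0^\chi(f-\bar f)\,d\chi$. Then $\tilde f$ is periodic, and

$$\tilde f=O(R^b),\qquad L\tilde f=\bar f-f+\nu F(\xi')[\tilde f(\xi')-\tilde f(\xi)]. \tag{10}$$

The last term is $O(R^{b-1})$. If $v$ is independent of $\chi$, we call $V=v+\widetilde{Lv}$ its corrected function. Up to the last term of (10), $LV$ equals $\overline{Lv}$.

Since $J^2=\cosh r\mp\sinh r\cos(\theta+2\chi)$, Laplace's integral for the Legendre function and the substitution $u=\ln J$ give

$$k(s)\equiv\overline{J^{s-1}}=P_{(s-1)/2}(\cosh r)=\int e^{su}K(u)\,du. \tag{11}$$

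Here $K(u)=\pi^{-1}[\sinh^2(r/2)-\sinh^2u]^{-1/2}$ for $|u|<r/2$, and $K=0$ elsewhere. Because $K$ is even, $\overline{J^{-1}\ln J}=0$, which is the cancellation mentioned in Sec. II. For the same reason,

$$\lambda(s)\equiv k(s)-k(0)$$

is positive for real $s\ne0$.

Let $g(j,z)$ be Lipschitz on the closed disk. By (4), (10) and the Hölder continuity of $c$, the corrected function of $R^sg$ satisfies

$$\begin{aligned}V&=R^sg+O(R^{\operatorname{Re}s-1}),\\ LV&=\nu c(z)R^{s-1}[k(s)g(j',z)-k(0)g(j,z)]+O(R^{\operatorname{Re}s-5/4}).\end{aligned} \tag{12}$$

## IV. Asymptotic results

Our main result is that, as $t\to\infty$,

$$\Big(j_t,\ z_t,\ \chi_t,\ \frac{R_t}{\nu t}\Big)\longrightarrow\big(j,\ e^{i\Theta},\ \chi,\ c(\Theta)Z\big) \tag{13}$$

in distribution. The variables $j,\Theta,\chi,Z$ are independent, with the following laws:

- The level $j$ and the phase $\chi$ are uniform.
- The angle $\Theta$ has density $c(\theta)^2/\int_0^{2\pi}c^2d\theta$.
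- The variable $Z>0$ has the unique law satisfying

$$s\,\mathbb EZ^s=\lambda(s)\,\mathbb EZ^{s-1}\quad(\operatorname{Re}s\ge1),\qquad\text{so that}\qquad \mathbb EZ^n=\frac{\lambda(1)\cdots\lambda(n)}{n!}. \tag{14}$$

By (8), all positive moments converge as well. We prove (13) in seven steps and then evaluate the quantum observables.

**1. Accessible states.** Let $M\in SU(1,1)$ be the matrix of $U^\dagger a_1U$, whichever level is occupied. Jumps leave $M$ unchanged. Motion on level $j$ multiplies it on the left by a periodic one-parameter group $D_j(t)$. These two groups generate $SU(1,1)$, since $H_1$, $H_2$ and $i[H_1,H_2]$ span the homogeneous quadratic Hamiltonians.

The analytic map $(t_1,t_2,t_3)\mapsto D_j(t_3)D_{j'}(t_2)D_j(t_1)$ has rank three unless $\sin2\omega_{j'}t_2=0$. To see this, note that its tangent directions correspond to $H_j$, $H_{j'}$ and $e^{iH_{j'}t_2}H_je^{-iH_{j'}t_2}$. Only the last contains $xp+px$, with a coefficient proportional to $(\omega_1^2-\omega_2^2)\sin2\omega_{j'}t_2$.

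Between jumps, $z'$ moves around a circle inside the disk, so the rate is periodic with isolated zeros. The waiting times are therefore finite, and their joint density is positive almost everywhere. Consequently, *the state just after the third jump has a density with respect to $\mu$*.

Now define the Markov kernel $Q=\int_0^\infty e^{-t}e^{tL}dt$. Any point on either level can be reached by a product that begins with three factors of full rank. By periodicity, all times in the product can be taken positive. The implicit function theorem then shows that $Q1_B>0$ everywhere whenever $\mu(B)>0$.

**2. Recurrence.** Take $v=g(z)\ln R$, with $g$ Lipschitz. Equation (4) gives $Lv=O(R^{-1})$, and the leading term of $\overline{Lv}$ is $\nu cgR^{-1}\overline{J^{-1}\ln J}=0$. The corrected function thus obeys

$$V_g=g\ln R+O(R^{-1}),\qquad LV_g=O(R^{-5/4}). \tag{15}$$

The function $f_0=R^{-5/4}$ is $\mu$-integrable. Suppose that $\int_0^\infty\mathbb Ef_0(\xi_t)\,dt$ were finite. Then (15) with $g=1$ would make $\mathbb E\ln R_t$ bounded. Jensen's inequality would bound $\mathbb Ef_0(\xi_t)$ away from zero, a contradiction. Hence this integral, which equals $\sum_{n\ge1}Q^nf_0$, diverges for every starting point.

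We use the following standard facts [9]. Suppose that a Markov kernel $Q$ preserves a $\sigma$-finite measure $\mu$, that $Q1_B>0$ whenever $\mu(B)>0$, and that $\sum Q^nf_0=\infty$ for some integrable $f_0>0$. Then:

- (a) For integrable $f$, the ratio $\sum_{n\le N}Q^nf/\sum_{n\le N}Q^nf_0$ tends almost everywhere to $\int f\,d\mu/\int f_0\,d\mu$.
- (b) A bounded function with $f\le Qf$ is constant almost everywhere.
- (c) From almost every starting point, any given set of positive measure is almost surely visited infinitely often.

By step 1, statement (c) holds here for every starting point. Thus *almost every history returns to each neighborhood of its initial state at arbitrarily late times*.

**3. The direction of stretching.** We first compute $\int LV_g\,d\mu$. The last term in (10) is integrable here, and its integral vanishes by antisymmetry under $\xi\leftrightarrow\xi'$. What remains is the limit as $\Lambda\to\infty$ of

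$$\int_{R\le\Lambda}Lv\,d\mu=\nu\int_{R\le\Lambda<R'}F(\xi)F(\xi')[v(\xi')-v(\xi)]\,d\xi,$$

where antisymmetry has been used again. On the right,

$$F(\xi)F(\xi')\,d\xi=[c(\theta)^2J^{-1}+o(1)]\,d\ln R\,d\theta\,d\chi.$$

The increment of $v$ is $g\ln J+o(1)$, and the range of $\ln R$ has length $(\ln J)_++o(1)$. Therefore

$$\int LV_g\,d\mu=4\pi\nu\,\overline{J^{-1}(\ln J)_+^2}\int_0^{2\pi}c^2g\,d\theta. \tag{16}$$

Let $T$ be an independent exponential time of mean $1/q$, with $q\to0$. We have

$$\mathbb EV(\xi_T)=V(\xi_0)+q^{-1}\mathbb ELV(\xi_T),\qquad q^{-1}\mathbb Ef(\xi_T)=\sum_{n\ge1}(1-q)^{n-1}Q^nf(\xi_0). \tag{17}$$

Put $\ell(q)=q^{-1}\mathbb Ef_0(\xi_T)$, which tends to infinity. Fact (a) and Abel summation give, for almost every $\xi_0$,

$$\mathbb E[g(z_T)\ln R_T]=\ell(q)\Big[b_0\int c^2g\,d\theta+o(1)\Big], \tag{18}$$

where $b_0>0$ does not depend on $g$.

By (8), $\mathbb E(qR_T)$ is bounded. Taking $g=1$ in (18) thus gives $\ell(q)=O(\ln(1/q))$. For $0<\epsilon<1$, fact (a) applied to $R^{-1-\epsilon}$ now gives $\mathbb ER_T^{-1-\epsilon}=O(q\ln(1/q))$. Hence

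$$\Pr(R_T<q^{-1+\epsilon})=O\big(q^{\epsilon^2}\ln(1/q)\big)\to0.$$

Together with $R_T\ge1$ and the bound on $\mathbb E(qR_T)$, this shows that $\ln R_T/\ln(1/q)\to1$ in mean. Dividing (18) by its value for $g=1$, we obtain

$$\mathbb Eg(z_T)\to\frac{\int c^2g\,d\theta}{\int c^2\,d\theta}.$$

So $z_T\to e^{i\Theta}$ in distribution, and $R_T\to\infty$ in probability. These conclusions extend to every $\xi_0$ by restarting at the third jump, because $T$ is memoryless and exceeds that jump time with probability tending to one.

**4. The amount of stretching.** By (8), the laws of $(j_T,z_T,qR_T/\nu)$ are tight, with all moments bounded. Let $(j,e^{i\Theta},y)$ be a subsequential limit. Insert (12) into (17) and multiply by $(q/\nu)^s$. For $\operatorname{Re}s\ge1$ the errors vanish in the limit, since $\mathbb E[(qR_T)^{\operatorname{Re}s-1}R_T^{-1/4}]\to0$. We find

$$\mathbb E[y^sg(j,e^{i\Theta})]=\mathbb E\Big[c(\Theta)y^{s-1}\big\{k(s)g(j',e^{i\Theta})-k(0)g(j,e^{i\Theta})\big\}\Big]. \tag{19}$$

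This holds for $\operatorname{Re}s>1$. It also holds for $s=1$, with $y^0=1$ even at $y=0$.

Take $g=1$ and compare $s=1$ with $s\downarrow1$. The result is $\lambda(1)\mathbb E[c(\Theta)1_{y=0}]=0$. Since $c(\Theta)>0$ almost surely, also $y>0$ almost surely. By continuity, (19) then holds on the whole line $\operatorname{Re}s=1$.

As $g$ is arbitrary, (19) holds conditionally on $\Theta$. Put $Y=y/c(\Theta)$, and let $m_j$ be the conditional law of $u=\ln Y$ restricted to level $j$. On $\operatorname{Re}s=1$, Eq. (19) is the Fourier transform of $(e^u+k(0))m_j=(e^uK)*m_{j'}$. Thus $m_j$ has a density $e^u\phi_j(u)$, with

$$(e^u+k(0))\phi_j=K*\phi_{j'},\qquad \|\phi\|\equiv\sum_j\int e^u|\phi_j|\,du=1. \tag{20}$$

**5. Uniqueness.** We show that (20) has at most one nonnegative solution, by a Harnack argument of the usual potential-theoretic kind. Put $d=r/2$ and $I=[-n-d,-n]$, with $n$ large.

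First, any real solution $f$ of the linear equation, with $\|f\|<\infty$ and $f\ge0$ on $I$, is nonnegative on $[-n,\infty)$. Indeed, its negative part on that half-line is integrable and satisfies $(e^u+k(0))f_j^-\le K*f_{j'}^-$. Integrating and summing over $j$ gives $\|f^-\|\le0$, because $\int K=k(0)$.

Next, let $\phi\ge0$ solve (20), and put $\Sigma=\sum_j\int_{-n-4d}^{-n+3d}\phi_j\,du$. For large $n$ we have $\Sigma>0$, since otherwise the comparison principle just proved would make $\phi$ vanish on $[-n,\infty)$.

Since $K\in L^{3/2}$, the convolution $K^{*3}$ is bounded. Three iterations of (20) therefore give $\phi_j\le b_1\Sigma$ on $I$. On the other hand, $K^{*5}$ and $K^{*6}$ have positive lower bounds on $[-4d,4d]$, and $e^u\le1$ for $u\le0$. Five and six iterations therefore give $\phi_j\ge b_2\Sigma$ on $I$. The positive constants $b_1,b_2$ depend only on $r$.

For two such solutions $\phi$ and $\hat\phi$, there is thus a number $\kappa_n$ with

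$$\kappa_n\hat\phi\le\phi\le\eta^{-1}\kappa_n\hat\phi\quad\text{on }I,\qquad\eta=(b_2/b_1)^2.$$

The comparison principle extends these bounds to $[-n,\infty)$. Normalization forces $\liminf\kappa_n\ge\eta$, so $\phi\ge\eta\hat\phi$ almost everywhere.

Let $\kappa$ be the largest number with $\phi\ge\kappa\hat\phi$. If $\phi-\kappa\hat\phi$ were nonzero, it too would dominate a positive multiple of $\hat\phi$, contradicting maximality. Hence $\phi=\hat\phi$.

Uniqueness implies that $\phi_1=\phi_2$, and that $\phi$ depends neither on $\Theta$ nor on the subsequence. The limit in step 4 therefore exists, with $j$ uniform and $j,\Theta,Y$ independent. Moreover, $\mathbb EY^s=\lambda(s)\mathbb EY^{s-1}$.

**6. Fixed times.** For $\operatorname{Re}s\ge1$ and $t\ge1$, define

$$f_t(\tau)=(\nu t)^{-s}\,\mathbb E[R_{t\tau}^s\,g(j_{t\tau},z_{t\tau})].$$

By (7) and (8), $df_t/d\tau=O((1+\tau)^{\operatorname{Re}s-1})$ uniformly in $t$. Steps 4 and 5, with $q=\sigma/t$, give

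$$\int_0^\infty e^{-\sigma\tau}f_t(\tau)\,d\tau\to\sigma^{-s-1}\,\mathbb E[c(\Theta)^sg]\,\mathbb EY^s$$

for every $\sigma>0$. The Arzelà–Ascoli theorem and uniqueness of Laplace transforms imply

$$f_t(1)\to\mathbb E[c(\Theta)^sg]\,\frac{\mathbb EY^s}{\Gamma(s+1)}. \tag{21}$$

Every subsequential limit law of $(j_t,z_t,R_t/\nu t)$ has these mixed moments. By analytic continuation, it has them for all $\operatorname{Re}s>0$. Letting $s\downarrow0$ shows that its last coordinate has no atom at zero. Passing to imaginary $s$ then determines the law.

The factorization in (21) identifies the limit as $(j,e^{i\Theta},c(\Theta)Z)$, with $Z$ independent and $\mathbb EZ^s=\mathbb EY^s/\Gamma(s+1)$. This gives (14). Conversely, multiplying any solution of (14) by an independent unit exponential variable gives a solution of (20). Thus (14) determines the law of $Z$.

**7. Loss of phase.** For real $\Omega\ne0$ and an initial complex measure $\rho$, put

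$$\mathcal M_q\rho=q\int_0^\infty e^{(i\Omega-q)t}\rho\,e^{tL}\,dt.$$

We claim that its total variation norm tends to zero as $q\to0$. This is immediate for measures of the form $\rho-e^{i\Omega t}\rho e^{tL}$. By the Hahn–Banach theorem, these span a dense subspace of the measures with a density, unless some bounded $f\ne0$ satisfies $f=e^{i\Omega t}e^{tL}f$ almost everywhere for each $t$.

Such an $f$ has $|f|\le Q|f|$, so $|f|$ is constant by (b). Equality in the triangle inequality then gives $f(\xi_t)=e^{-i\Omega t}f(\xi_0)$ almost surely. Histories without jumps show that $f(j,D_j(t)M)=e^{-i\Omega t}f(j,M)$. Histories with one jump then show that $f(1,M)=f(2,M)$ almost everywhere.

Hence $f$ is an eigenfunction of all left translations of $SU(1,1)$. This group equals its commutator subgroup, so all the eigenvalues are one, contradicting $\Omega\ne0$. The claim follows for measures with a density, and for a fixed starting point by restarting at the third jump.

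Now take $v=1_{j=l}\,e^{im\chi}R^sg(z)$, with $m$ a nonzero integer and $\operatorname{Re}s=1$. Put $\Omega=m\omega_l$, so that $Lv=-i\Omega v+O(1)$. The functions

$$\tau\mapsto t^{-s}e^{i\Omega t\tau}\,\mathbb Ev(\xi_{t\tau})$$

are therefore uniformly Lipschitz. By (8) and the Schwarz inequality, their Laplace transforms are $O(\|\mathcal M_{\sigma/t}\delta_{\xi_0}\|^{1/2})$, which tends to zero. As in step 6, the functions themselves tend to zero. So $\chi$ is uniform and independent in the limit, and (13) is proved.

**The energy and the Wigner function.** On the unit circle, $a-za^\dagger=i\sqrt2\,e^{i\theta/2}X_\theta$. By (3), the Weyl characteristic function of $a_j/\nu t$ in one history is a bounded continuous function of the variables in (13). The Wigner function of $a_j/\nu t$ therefore converges, in the sense of characteristic functions, to the law of

$$\mathcal A=\sqrt2\,c(\Theta)\,Z\,X\,e^{i\varphi}. \tag{22}$$

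Here $\varphi$ is an independent uniform phase. Given $\Theta$ and the other variables, $X$ has density $w_\Theta$.

The energy of one history is $\omega_j[R^2\|(a-za^\dagger)\Psi_0\|^2+\frac12]$. Equations (8), (13) and (14) give the heating law

$$\boxed{\ \lim_{t\to\infty}\frac{\langle H(t)\rangle}{t^2}=\frac{\omega_1+\omega_2}{2}\,\nu^2\,(1-P_{-1/2})(P_{1/2}-P_{-1/2})\,\frac{\int_0^{2\pi}c(\theta)^4\langle X_\theta^2\rangle_0\,d\theta}{\int_0^{2\pi}c(\theta)^2\,d\theta}\ } \tag{23}$$

The Legendre functions are evaluated at $\cosh r=(\omega_1^2+\omega_2^2)/2\omega_1\omega_2$, and $\langle\cdot\rangle_0$ is the expectation in $\Psi_0$. The limit is strictly positive. The same argument, with the uniformity of $\chi$, shows that $\langle x\rangle$ and $\langle p\rangle$ are $o(t)$, and that

$$\sigma_p^2(t)\sim\omega_1\omega_2\,\sigma_x^2(t)\sim\langle H(t)\rangle. \tag{24}$$

**The number distribution.** The operators $y^2(a-za^\dagger)^\dagger(a-za^\dagger)$, for $y\ge0$ and $|z|\le1$, have the Schwartz functions as a common core and depend continuously on $(y,z)$ there. Their spectral distributions are therefore weakly continuous in $(y,z)$ [12]. It follows that the quantum number $n$ in the occupied well satisfies $n/(\nu t)^2\to|\mathcal A|^2$ in distribution.

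Thermal states would give an exponential limit law. Here (11) gives $\ln\lambda(s)\sim rs/2$ for large $s$, so $\ln\mathbb EZ^{2m}\sim rm^2$. For Gaussian $\Psi_0$, the other factors in (22) contribute only $O(m\ln m)$ to $\ln\mathbb E|\mathcal A|^{2m}$.

For a nonnegative variable $W$, the relation $\ln\mathbb EW^m\sim rm^2$ implies $\ln\Pr(W>y)\sim-(\ln y)^2/4r$. This is the Gärtner–Ellis theorem [13], applied to $\ln_+W/\ln y$ at speed $(\ln y)^2$. For Gaussian initial states we conclude that

$$\Pr(|\mathcal A|^2>y)=\exp\Big[-(1+o(1))\frac{(\ln y)^2}{4r}\Big],\qquad y\to\infty. \tag{25}$$

For any other initial state, the right side is a lower bound, by the independence of $Z$. The limit is thus never thermal.

**The off-diagonal moment.** Reference [7] measures coherence by

$$\Delta(t)=\iint(x_1-x_2)^2\langle x_1|\hat\rho(t)|x_2\rangle\,dx_1dx_2.$$

This is $-2\pi$ times the second derivative of the momentum density at zero. To ensure that it exists, let $\Psi_0$ be a Schwartz function.

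Put $\zeta=R(e^{i\chi}+z^*e^{-i\chi})=|\zeta|e^{-i\gamma/2}$. Then $U^\dagger pU=\sqrt{\omega_j}\,|\zeta|X_\gamma$, so one history contributes

$$\delta(\xi)=-2\pi\omega_j^{-3/2}|\zeta|^{-3}w_\gamma''(0).$$

The real-linear map $e^{i\chi}\mapsto\zeta$ has determinant one and inverse $e^{i\chi}=R(\zeta-z^*\zeta^*)$. Hence $d\chi=|\zeta|^2d\arg\zeta$ and $|\zeta|^{-1}=R|e^{i\gamma}-z|$. This gives

$$\bar\delta=\omega_j^{-3/2}R\,h(z),\qquad h(z)=-\int_0^{2\pi}|e^{i\gamma}-z|\,w_\gamma''(0)\,d\gamma,$$

and likewise $\overline{|\delta|}=O(R)$. By (8) and (10), replacing $\delta$ by $\bar\delta$ changes $\int_0^t\mathbb E\delta\,dt'$ by only $O(t)$. Equation (13) then yields

$$\lim_{t\to\infty}\frac1{t^2}\int_0^t\Delta(t')\,dt'=\frac{\nu\lambda(1)}4\big(\omega_1^{-3/2}+\omega_2^{-3/2}\big)\frac{\int c^3h\,d\theta}{\int c^2\,d\theta}. \tag{26}$$

Unless the integral in the numerator vanishes, the time average of $\Delta$ grows linearly in magnitude.

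## V. Effect of initial squeezing

For any pure Gaussian state, we can choose $a$ so that $\Psi_0$ is a coherent state of real amplitude $\sqrt A$. If position and momentum are initially uncorrelated, then

$$A=\frac{\langle x\rangle_0^2}{4\sigma_x^2(0)}+\frac{\langle p\rangle_0^2}{4\sigma_p^2(0)}.$$

We have $c(\theta)=e^{-A(1-\cos\theta)}$ and $\langle X_\theta^2\rangle_0=\frac12+A(1-\cos\theta)$. In terms of modified Bessel functions, Eq. (23) becomes

$$\langle H(t)\rangle\sim\frac{\omega_1+\omega_2}4\lambda(1)\lambda(2)\,\Phi(A)\,\nu^2t^2,\qquad \Phi(A)=e^{-2A}\,\frac{(1+2A)I_0(4A)-2AI_1(4A)}{I_0(2A)}. \tag{27}$$

Squeezing thus enters only through $A$, and it has no asymptotic effect on a centered packet. The limiting values are $\Phi(0)=1$ and $\Phi(\infty)=5/(4\sqrt2)$.

Reference [7] uses $\omega_1=0.7$, $\omega_2=1.2$ and $\nu=0.8$. Then $\lambda(1)\approx0.01786$ and $\lambda(2)\approx0.07242$, and (27) gives the following values for its three initial states.

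| Initial state | $A$ | $\Phi(A)$ | $\lim\langle H\rangle/t^2$ |
|---|---|---|---|
| P-squeezed | 1 | 0.854 | $3.36\times10^{-4}$ |
| Unsqueezed | 2 | 0.872 | $3.43\times10^{-4}$ |
| X-squeezed | 4 | 0.879 | $3.46\times10^{-4}$ |

The P-squeezed packet heated fastest in the simulations, but it is eventually the slowest of the three. The time scale appearing in (13) is $1/[\nu\lambda(1)]\approx70$, longer than the time $t=30$ at which the state was examined.

We can also evaluate the sign of (26). For a Gaussian state,

$$-w_\gamma''(0)=\frac2{\sqrt\pi}(1-2A+2A\cos\gamma)e^{-A(1-\cos\gamma)}.$$

Since $\int_0^{2\pi}|e^{i\gamma}-1|\cos n\gamma\,d\gamma=8/(1-4n^2)$, the Fourier coefficients of $h$ on the circle are

$$h_{\pm n}=\frac{16e^{-A}}{\sqrt\pi}\,\frac{(2n+1-2A)I_n(A)+2AI_{n+1}(A)}{1-4n^2},\qquad n\ge0. \tag{28}$$

For a centered packet, $h=16/\sqrt\pi$ on the circle, and (26) is positive.

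For $A=2$, every coefficient in (28) is negative. The cases $n=0$ and $n=1$ follow from $4I_1(2)<3I_0(2)$ and $I_1(2)<4I_2(2)$, and the others are immediate. All Fourier coefficients of $c^3$ are positive, so (26) is strictly negative. For the unsqueezed packet of Ref. [7], the time average of $\Delta$ therefore tends to $-\infty$, and the decay observed there is transient.

## VI. Conclusion

The overlap rule replaces exponential heating by the quadratic law (23). The rescaled ensemble loses its phase and approaches the nonthermal distribution (22). The moment $\Delta$ can diverge while this happens, so it is not a reliable measure of decoherence at long times. These results concern the limit $t\to\infty$, and we have not estimated the rate of convergence.

The stationary measure also indicates how the rule can be strengthened. If the squared overlap in (2) is raised to a power $\kappa>0$, the argument leading to (9) gives the stationary measure $c^\kappa R^{1-\kappa}dR\,d\theta\,d\chi$. It is normalizable exactly when $\kappa>2$, and it has finite mean energy exactly when $\kappa>4$. Such a rule admits a stationary ensemble of finite energy, whereas the original rule heats every finite-energy state that can jump.
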